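# Up costs one, down is free: a short proof that directed Diameter is hard to approximate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnet proved that, under SETH, a $(7/4-\varepsilon)$-approximation of the diameter of a sparse weighted digraph requires $n^{4/3-o(1)}$ time. We give a short, self-contained proof, directly from satisfiability and without case analysis. We take the standard layered graph for $ST$-Diameter and charge 1 for going up an edge and 0 for going down. The same proof gives the whole known trade-off for digraphs.

## 1. Known results and what is new

The diameter of a digraph is the maximum of the distance $d(u,v)$ over all ordered pairs of vertices. The Strong Exponential Time Hypothesis (SETH) [7] says that for every $\gamma>0$ there is a $w$ such that satisfiability of $w$-CNF formulas on $\nu$ variables cannot be decided in time $O(2^{(1-\gamma)\nu})$.

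**Theorem 1.** *Assume SETH. Fix an integer $k\ge2$ and reals $\varepsilon,\delta>0$. No algorithm running in time $O(n^{k/(k-1)-\delta})$ approximates the diameter within a factor $\frac{2k-1}{k}-\varepsilon$ on digraphs with $n$ vertices, $O(n)$ arcs and weights in $\{0,1\}$.*

The case $k=4$ gives the main theorem of Bonnet [2] at full strength: ratio $7/4-\varepsilon$ requires time $n^{4/3-o(1)}$ on digraphs with $\tilde O(n)$ arcs and non-negative integer weights.

### Previous proofs

Roditty and Vassilevska Williams [9] proved the lower bound for $k=2$. Backurs, Roditty, Segal, Vassilevska Williams and Wein [1] proved it for $k=3$ in weighted graphs. They also built, for every $k$, an undirected graph with layers $S=L_0,L_1,\dots,L_k=T$ in which it is hard to tell whether all $S$–$T$ distances equal $k$ or one is at least $3k-2$.

To turn this into a lower bound for Diameter, one must also make all other pairs close, without bringing the far pair too close. Later proofs do so by adding vertices or adjacencies.

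- **Bonnet [2]** proves the case $k=4$. He adds a parallel layer, two hubs with arcs of weights 0 to 4, index-switching edges and skew edges. The upper bound on the diameter goes through a list of pairs served by the hubs and then six further cases. The lower bound is another case analysis.
- **Dalirrooyfard and Wein [5]** obtain every $k$, for unweighted digraphs. For $k\ge5$ they use parallel layers, further auxiliary sets, two hubs and five types of edges. For $k=4$ they adapt [2].
- **Li [8]** independently obtains the same result with a leaner construction, which adds coordinate-changing back edges to the layered graph. These are new adjacencies, so one must both build the short paths from them and show that they do not shortcut the far pair.
- **Bonnet [3]** obtains $k=4$, and **Dalirrooyfard, Li and Vassilevska Williams [4]** every $k$, for unweighted undirected graphs. The latter paper includes a simplified proof for $k=4$. It uses two coordinate arrays per inner vertex, four types of edges, four cases for the upper bound, and a claim and two cases for the lower bound.

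### What is new

The contribution is the proof, not the lower bound. It rests on an observation that, to my knowledge, has not been made before: **no new vertices or adjacencies are needed to create the gap.** It suffices to give each edge of the layered graph weight 1 upwards and weight 0 downwards, and to discard dead ends.

- All pairs of vertices are now served by one kind of walk: descend to $S$ for free, climb to $T$, and descend for free.
- An $S$–$T$ path with $\ell$ edges now costs exactly $(\ell+k)/2$, so there are no new shortcuts to exclude. The gap $k$ versus $3k-2$ becomes $k$ versus $2k-1$. Bonnet's 7 is $(10+4)/2$.

The layered graph below is essentially that of [1], written for satisfiability by splitting the variables into blocks as in Williams [10]. Fact $(\ast)$ is the corresponding form of the coordinate condition of [1]; see also [4, Section 2]. We prove everything we need about this graph, and use no outside result.

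## 2. Proof of Theorem 1

Let $F$ be a $w$-CNF formula with $\nu$ variables and $M\ge1$ distinct clauses. Add unused variables so that $k$ divides $\nu$, and split the variables into equal *blocks* $1,\dots,k$. Each block has $N=2^{\nu/k}$ truth assignments.

### Sources, targets and labels

For $0\le i\le k$, an *$i$-word* is a truth assignment to all blocks except blocks $i$ and $i+1$. There are no blocks $0$ and $k+1$, so the first and last kinds of word omit only one block. Writing $\square$ for an omitted block, we call

- a $0$-word $s=(\square,s_2,\dots,s_k)$ a *source*, and
- a $k$-word $t=(t_1,\dots,t_{k-1},\square)$ a *target*.

For $1\le j\le k-1$, the *$j$-th splice* of $s$ and $t$ is the full assignment $(t_1,\dots,t_j,s_{j+1},\dots,s_k)$.

A *label* is a tuple $x=(C_1,\dots,C_{k-1})$ of clauses of $F$. A source $s$ *fits* $x$ if, for every $j$, its blocks $s_{j+1},\dots,s_k$ make no literal of $C_j$ true. A target $t$ *fits* $x$ if, for every $j$, its blocks $t_1,\dots,t_j$ make no literal of $C_j$ true.

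So $s$ and $t$ both fit $x$ exactly when, for every $j$, their $j$-th splice falsifies $C_j$. Hence:

> $(\ast)$ A source and a target fit a common label if and only if none of their splices satisfies $F$.

### The graph $G$

Layer $0$ consists of all sources, and layer $k$ of all targets. For $0<i<k$, layer $i$ consists of all pairs ($i$-word, label); these are the *inner* vertices.

Join two vertices in consecutive layers by an edge if

1. their words agree on every block that both assign, and
2. they have the same label, or one is a source or target that fits the label of the other.

**Each edge stands for two arcs: one of weight 1 going up a layer, and one of weight 0 going down.**

A *route* is a path that climbs straight from layer $0$ to layer $k$. For $k=4$, a route looks like this:

$$
\square\, s_2 s_3 s_4\;\to\;(\square\,\square\, s_3 s_4,\;x)\;\to\;(t_1\,\square\,\square\, s_4,\;x)\;\to\;(t_1t_2\,\square\,\square,\;x)\;\to\;t_1t_2t_3\,\square .
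$$

Delete every inner vertex that lies on no route. This destroys no route. Call the result $G$.

**Lemma 2.** *If $F$ is unsatisfiable, then $G$ has diameter at most $k$.*

*Proof.* By $(\ast)$, any source $s$ and any target $t$ fit a common label $x$. They are therefore joined by the route with inner vertices
$$\big((t_1,\dots,t_{i-1},\square,\square,s_{i+2},\dots,s_k),\,x\big),\qquad 0<i<k.$$
In particular, every vertex of $G$ lies on a route.

Let $u$ and $v$ be any two vertices. Going down along their routes, $u$ reaches some source $s$ at cost $0$, and some target $t$ reaches $v$ at cost $0$. A route from $s$ to $t$ costs $k$, so $d(u,v)\le k$. ∎

**Lemma 3.** *If $F$ is satisfiable, then $G$ has diameter at least $2k-1$.*

*Proof.* Let $z$ satisfy $F$. Consider any path from the source $(\square,z_2,\dots,z_k)$ to the target $(z_1,\dots,z_{k-1},\square)$. Let $t$ be the first target on the path, and $s$ the last source before $t$. The vertices between $s$ and $t$ are inner, so they all carry the same label, which both $s$ and $t$ fit. By $(\ast)$, $z$ is not a splice of $s$ and $t$.

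The part of the path from $s$ to $t$ costs at least $k$. Let $p$ be the cost of the part before $s$, and $q$ the cost of the part after $t$. Suppose that $p+q\le k-2$, and put $j=p+1$, so that $1\le j\le k-1$.

- The part before $s$ starts in layer $0$ and goes up $p$ times, so it stays strictly below layer $j$. Every word there assigns blocks $j+1,\dots,k$, so by rule 1 these blocks never change. Thus $s$ agrees with $z$ on them.
- The part after $t$ ends in layer $k$ and goes up $q$ times. Since $k-q>j$, it stays strictly above layer $j$. Every word there assigns blocks $1,\dots,j$, so these blocks never change. Thus $t$ agrees with $z$ on them.

So $z$ is the $j$-th splice of $s$ and $t$, a contradiction. Hence $p+q\ge k-1$, and the path costs at least $2k-1$. ∎

### Size and running time

We have $M=O(\nu^w)$, which is polylogarithmic in $N$. There are at most $2N^{k-1}+kN^{k-2}M^{k-1}$ vertices. An edge between layers $i$ and $i+1$ is determined by a label and an assignment to all blocks except $i+1$, so there are at most $kN^{k-1}M^{k-1}$ edges. Two linear-time searches, upwards from the sources and downwards from the targets, find the vertices that lie on routes. So $G$ is built in time $\tilde O(N^{k-1})$.

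Since $G$ has $N^{k-1}$ sources, its number of arcs is already $m=\tilde O(n)$. To get $O(n)$ arcs, attach $m$ pendant vertices to one source by arcs of weight $0$ in both directions. This does not change the diameter, and still $n=\tilde O(N^{k-1})$.

By Lemmas 2 and 3, approximating the diameter within a factor less than $(2k-1)/k$ decides whether $F$ is satisfiable. Suppose this takes time $O(n^{k/(k-1)-\delta})$, where we may assume $\delta<1$. Then $F$ is decided in time
$$\tilde O\big(N^{k-1}+N^{k-(k-1)\delta}\big)\le 2^{(1-\delta/k)\nu}\,\mathrm{poly}(\nu).$$
The saving $\delta/k$ does not depend on $w$, so this contradicts SETH. Theorem 1 follows. ∎

The theorem also holds if the input is promised to have finite diameter. Strong connectivity can be tested in linear time, and if $G$ fails the test then $F$ is satisfiable by Lemma 2.

## 3. Removing the weights

This section is not needed for Bonnet's theorem. It shows that zero weights are only a convenience, and recovers the theorem of [5, 8].

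**Corollary 4.** *Theorem 1 also holds for unweighted digraphs with $O(n)$ arcs.*

*Proof.* Fix an integer $W\ge2$, and take $G$ without the pendant vertices. For each edge with lower end $a$ and upper end $b$, replace its two arcs by a directed path
$$a\to u_1\to\dots\to u_{W-1}\to b$$
through new vertices, together with the arcs $b\to u_i$ and $u_i\to a$ for all $i$. This uses $W-1$ new vertices and $3W-2$ arcs per edge. So the size grows by a constant factor, and the new digraph has at most four times as many arcs as vertices.

Crossing such a gadget takes $W$ steps upwards and 2 steps downwards. Distances between old vertices are therefore at least $W$ times what they were in $G$. If $F$ is satisfiable, the diameter is at least $(2k-1)W$.

If $F$ is unsatisfiable, we argue as in Lemma 2. Every vertex, old or new, reaches a source in at most $2k$ steps and is reached from a target in at most $2k$ steps. Every source reaches every target in $kW$ steps. So the diameter is at most $k(W+4)$.

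Choose $W$ so that $\frac{(2k-1)W}{k(W+4)}>\frac{2k-1}{k}-\varepsilon$, and conclude as before. ∎

The method relies on the two directions of an edge having different costs. It does not give the undirected lower bounds of [3, 4]. For approximation algorithms in digraphs, see [6].
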